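# Quality Distortions under General Costs of Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist posts a menu of qualities and prices, and a buyer then pays to learn about his taste for quality. Mensch, Ravid and Thereze prove that quality is distorted downward when the cost of learning is affine in the distribution of the buyer's posterior mean. They leave non-affine costs open. We show that their conclusion holds for every smooth convex cost that is *local*, meaning that learning about one cutoff does not change the marginal cost of learning about another. Locality is also necessary, once the conclusion must survive learning that the buyer does for other purposes. Arbitrarily small departures from an affine cost can force the seller to overprovide quality. Under mutual information, quality is strictly underprovided for every prior. For general posterior-separable costs this fails with three states.

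## 1. Introduction

A buyer who studies whether a premium product is worth its price may have less attention left for deciding whether to buy at all. A seller who understands this can design her product line to change the cost of the buyer's other inquiries. We ask when this motive overturns the prediction of Mussa and Rosen (1978) that a monopolist supplies too little quality.

**The Model.** We use the model of Mensch, Ravid and Thereze (2022), henceforth MRT. The seller posts a menu, the buyer acquires a costly signal about his value, and he then selects an item. MRT take the cost of a signal to be affine in the distribution of the posterior mean. Their Theorem 2 says that every realized type, except the highest possible value, receives strictly less than the efficient quality.

Affine costs rule out increasing marginal costs of learning. With more than two states they also rule out mutual information. MRT's proof changes the signal while holding the allocation fixed, which is no longer possible when marginal costs depend on the signal. Their Section 7 poses the Gateaux differentiable case as an open question.

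**Results.** We first give a method for this case. The seller's profit from each posterior mean must be corrected by an explicit term, which records how that posterior changes the marginal cost of learning and hence the buyer's rents (Lemma 2).

The method yields a characterization among twice differentiable convex costs. MRT's conclusion holds for all local costs, a class that contains theirs (Theorem 1). Conversely, any interaction between a point-mass belief and a higher cutoff, of either sign and however weak, produces a market in which every optimal menu overprovides quality (Theorem 2). As a result, a cost is local if and only if downward distortion holds in every market and against every background of other learning (Corollary 1). The qualification about backgrounds is unnecessary for quadratic costs, but cannot be dropped in general (Proposition 1).

We then turn to posterior-separable costs. Under mutual information, every realized type receives strictly too little quality, for every prior and every price of information (Theorem 3). Under another posterior-separable cost, with three states, the seller must sell a product that costs more to make than it is worth to any type (Theorem 4).

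**Related Literature.** The closest work is MRT. Lemma 1 is their reduction to cost-compensating allocations, whose extension to differentiable costs they point out. The perturbations behind Lemma 2 also build on theirs. What is new there is the correction term. Differentiable costs of posterior-mean distributions come from Ravid, Roesler and Szentes (2022).

Mensch (2022) studies the sale of an indivisible good under posterior-separable costs. The tariffs in our proof of Theorem 3 are analogues of his contour mechanisms. That proof also uses the logit characterization of Matějka and McKay (2015) and Caplin, Dean and Leahy (2019).

## 2. Model

Fix a compact interval $\Omega\subset(0,\infty)$ with maximum $\bar\omega$. A **market** consists of a nondegenerate prior $F_0$ on $\Omega$, a production cost $\kappa$, and a quality bound $\bar q$. Let $\Theta=[\underline\theta,\bar\theta]$ be the convex hull of the prior's support, and let $\theta_0$ be its mean. As in MRT, $\kappa:\mathbb R_+\to\mathbb R_+$ is increasing, twice continuously differentiable and strongly convex, with
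$$\kappa(0)=0,\qquad \kappa'(0)<\underline\theta,\qquad \kappa'(\bar q)\ge\bar\theta .$$

The seller posts a compact menu of pairs $(q,T)\in[0,\bar q]\times\mathbb R$ that contains $(0,0)$. An item gives $\theta q-T$ to the buyer and $T-\kappa(q)$ to the seller. The buyer then chooses the distribution $F$ of his posterior mean, or type, at cost $C(F)$.

We treat distributions as measures. For any signed measure $F$, write
$$j_F(t)=\int(\theta-t)_+\,F(d\theta).$$
A distribution $F$ on $\Theta$ is a feasible **signal** if it has mean $\theta_0$ and $j_F\le j_{F_0}$. Thus $j_F(t)$ measures how much the buyer learns about the cutoff $t$. A point $t\in\Theta$ is **separating** if $j_F(t)=j_{F_0}(t)$, and **pooling** otherwise. Both endpoints of $\Theta$ are separating. We use two elementary facts.

- **(S1)** If $t$ is separating, then $F([t,\bar\theta])\le F_0([t,\bar\theta])$. If also $t<\bar\theta$, then $F((t,\bar\theta])>0$.
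- **(S2)** Suppose $F_0$ has no mass in $(u,v)$ and some point of $(u,v)$ is separating. Then all of $[u,v]$ is separating, and $F$ has no mass in $(u,v)$.

For (S1), compare left derivatives at $t$, and note that $j_{F_0}(t)>0$ for $t<\bar\theta$. For (S2), note that $j_{F_0}-j_F$ is concave and nonnegative on $[u,v]$.

By the envelope theorem, a menu can be described by a nondecreasing allocation $Q:\Theta\to[0,\bar q]$, with rents $V_Q(\theta)=\int_{\underline\theta}^\theta Q$. An outcome $(Q,F)$ is **incentive compatible** (IC) if $F$ maximizes $\int V_Q\,dG-C(G)$ over signals $G$. It is **seller optimal** if it maximizes $\int[\theta Q-V_Q-\kappa(Q)]\,dF$ among IC outcomes.

A seller-optimal outcome exists whenever $C$ is lower semicontinuous, as all our costs are. Indeed, along a subsequence of any maximizing sequence, rents converge uniformly and the joint laws of type and quality converge weakly. The limit is optimal for the buyer, and replacing quality by its mean given the type does not lower profit.

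**Definition 1.** Let $w(\theta)=\theta-\kappa'(Q(\theta))$. An outcome is **downward distorted** if $w>0$ on $\operatorname{supp}F\setminus\{\bar\theta\}$, and $w(\bar\theta)=0$ when $\bar\theta$ is an atom of $F$. It **overprovides** if $w<0$ with positive probability.

If a downward distorted outcome has $\bar\theta$ in its support with no mass, then $Q(\bar\theta)$ can be reset to the efficient level. So downward distortion gives the full conclusion of MRT's Theorem 2.

**Definition 2.** A cost $C$, defined on all distributions on $\Omega$, is **smooth** if it is continuous, is convex on each set of distributions with a common mean, and has the following derivatives. There are jointly continuous functions $g_F(t)>0$, $a_F(t)\ge0$ and $L_F(t,s)=L_F(s,t)$ such that, along every segment $F_\epsilon=F+\epsilon\Delta$ of distributions with a common mean,
$$\frac{d}{d\epsilon}C(F_\epsilon)=\int_\Omega g_{F_\epsilon}(t)j_\Delta(t)\,dt,\qquad
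\frac{d}{d\epsilon}g_{F_\epsilon}(t)=a_{F_\epsilon}(t)j_\Delta(t)+\int_\Omega L_{F_\epsilon}(t,s)j_\Delta(s)\,ds. \tag{1}$$
A smooth cost is **local** if $L\equiv0$.

Here $g_F(t)$ is the marginal cost of learning about $t$. The function $a$ measures how this cost rises with learning about $t$ itself, and $L$ measures its response to learning about other cutoffs. These functions are unique: perturbations identify them when $F$ has a density bounded away from zero, and continuity does the rest. Subtracting $C(\delta_{\theta_0})$ makes ignorance free and changes no choices.

Any $c_F$ with $c_F''=g_F$ is a Gateaux derivative of $C$ in MRT's sense. Their costs $\int c\,dF$ have $g=c''$ and $a=L=0$. More generally,
$$C(F)=\int_\Omega h(t,j_F(t))\,dt$$
is local whenever $h$, $h_j>0$ and $h_{jj}\ge0$ are continuous.

## 3. The Seller's Value of Information

In Sections 3–5, $C$ is smooth. Let $F$ be a signal and let $A:\Theta\to\mathbb R$. Call $(A,F)$ **admissible** if

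- $p:=A-c_F'$ is nondecreasing and is constant around every pooling type, and
- $0\le A\le\bar q$ holds $F$-almost surely.

Define
$$\pi_A(\theta)=\theta A(\theta)-\kappa(A(\theta))-\int_{\underline\theta}^\theta A_+,\qquad \Pi(A,F)=\int\pi_A\,dF .$$

**Lemma 1 (MRT).** *If $(A,F)$ is admissible, then $(\min\{A_+,\bar q\},F)$ is IC and earns $\Pi(A,F)$. If $(Q,F)$ is IC, then some admissible $(A,F)$ has $A=Q$ on $\operatorname{supp}F$ and earns weakly more.*

The seller therefore maximizes $\Pi$ over admissible pairs. Fix such a pair. We drop the subscript $F$ from $g,a,L$ and write $w=\theta-\kappa'(A)$ wherever $A\ge0$.

Let $z=\inf\{\theta:A(\theta)\ge0\}$. Since $A$ is strictly increasing, it is negative below $z$ and positive above $z$. In particular, $F$ has no mass below $z$. Define
$$\Lambda(t)=\int_{[t,\bar\theta]}\big(t-\kappa'(A(\theta))\big)F(d\theta)\quad\text{for }t\in(z,\bar\theta],$$
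with $\Lambda=0$ elsewhere. This is the marginal profit from raising the quality of all types from $t$ upward. Finally, let
$$\Psi(t)=a(t)\Lambda(t)+\int_\Omega L(t,s)\Lambda(s)\,ds .$$

When the signal changes, $g$ changes, and the slope of the allocation must follow it. The function $\Psi$ prices this adjustment. At the margin, the seller values a posterior mean $\theta$ at
$$\Phi(\theta)=\pi_A(\theta)+\rho(\theta),\qquad\text{where }\rho''=\Psi .$$
With affine costs, $\Psi=0$. The next lemma collects the resulting optimality conditions. Say that **the cap is slack** if $A\le q'$ almost surely for some $q'<\bar q$.

**Lemma 2.** *Let $(A,F)$ maximize $\Pi$ among admissible pairs.*

*(a) Let $E$ be a nonempty set of the form $\{p>y\}$ or $\{p\ge y\}$, and let $e=\max\{z,\inf E\}$. If $A$ is almost surely bounded away from zero on $E$, then $\int_E(e-\kappa'(A))\,dF\ge0$.*

*(b) If the cap is slack and $t$ is separating, then $\int_{[t,\bar\theta]}(t-\kappa'(A))\,dF\le0$.*

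*(c) Let $B$ be a level set of $p$, and let $u<v$ be points of $B$ in the support of $F|_B$. If the cap is slack, or if $L_G\ge0$ for all $G$, then*
$$w(u)g(u)\le w(v)g(v)+\int_u^v\Psi .$$

*(d) Suppose the cap is slack. Let $v<v'$ lie in one interval of pooling types, with $v\in\operatorname{supp}F$, $A(v)>0$ and $A(v')<\bar q$. Then*
$$\int_v^{v'}\big[w(t)g(t)-w(v)g(v)+(v'-t)\Psi(t)\big]dt\le0 .$$

Parts (a) and (b) come from lowering and raising quality. Parts (c) and (d) come from contracting and spreading the signal.

## 4. Downward Quality Distortions

**Theorem 1.** *If $C$ is local, then in every market every seller-optimal outcome is downward distorted.*

To see why, suppose a type $\theta^*$ receives at least the efficient quality. Then the seller would like to lower the quality of $\theta^*$ and of all higher types, so $\Lambda(\theta^*)\le0$. With a local cost, discouraging learning just below $\theta^*$ lowers the marginal cost of learning there and nowhere else. This lets her make exactly the reduction she wants.

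She declines to do so only if the types just below $\theta^*$ also receive at least the efficient quality. The same reasoning then applies to them. It continues down to a point from which she can lower quality without changing the signal, and there it contradicts optimality.

## 5. Upward Quality Distortions

**Theorem 2.** *Let $C$ be smooth, and suppose $L_{\delta_s}(t,s)\ne0$ for some $s<t$. Then there is a market with a four-point prior in which every seller-optimal outcome overprovides.*

For example, take any of MRT's costs and add $\epsilon\operatorname{Var}(F)^2$. The sum is smooth and has $L\equiv8\epsilon$. So their theorem fails for every $\epsilon>0$, and it does not extend to all Gateaux differentiable costs.

In the market we construct, almost all buyers have values near $s$, and a small group has values near $t$. Within the small group, ordinary screening distortions are negligible. But what that group learns changes the marginal cost of learning near $s$.

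If $L>0$, we arrange that the seller wants to deter learning near $s$. If $L<0$, we arrange that she wants to encourage it. In both cases, extra learning near $t$ lowers the rents she pays to the large group. She induces this learning by making the top product too good.

To state the characterization, suppose that only a share $\alpha\in(0,1]$ of the buyer's decisions concern our seller. His learning in the remaining decisions is fixed at some distribution $G$. Against this **background**, his cost is
$$C^{\alpha,G}(F)=C\big((1-\alpha)G+\alpha F\big).$$
Say that a cost has the **downward property** if, in every market, every seller-optimal outcome is downward distorted.

**Corollary 1.** *Let $C$ be smooth.*

*(i) $C$ is local if and only if $C^{\alpha,G}$ has the downward property for all $\alpha$ and $G$.*

*(ii) Suppose $L_F$ does not depend on $F$, as when $C$ is quadratic in $F$. Then $C$ has the downward property if and only if it is local.*

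*Proof.* The cost $C^{\alpha,G}$ is smooth, with kernel $\alpha^2L_{(1-\alpha)G+\alpha F}$. If $C$ is local, Theorem 1 applies to it. Otherwise, by symmetry and continuity, $L_G(t,s)\neq0$ for some $G$ and some $s<t$. Then $L_{(1-\alpha)G+\alpha\delta_s}(t,s)\ne0$ for small $\alpha$, and Theorem 2 applies. Part (ii) follows directly from the two theorems. ∎

One might hope that (ii) holds for every smooth cost. It does not.

**Proposition 1.** *Some smooth cost that is not local has the downward property.*

## 6. Posterior-Separable Costs

We now start from a cost of experiments. We let $C(F)$ be the least cost of an experiment whose posterior mean has distribution $F$. This $C$ depends on the prior and need not be smooth. The leading case is the mutual information cost $\lambda I(\boldsymbol\theta;\mathbf s)$ of Sims (2003), with $\lambda>0$.

**Theorem 3.** *Under mutual information costs, in every market, every seller-optimal outcome satisfies $\theta>\kappa'(Q(\theta))$ for all $\theta\in\operatorname{supp}F$. If $\kappa$ is real analytic on $[0,\bar q]$, only finitely many qualities are sold.*

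The proof studies the markup $m(q)$, which is price minus production cost. Its slope is the wedge $w$. Optimality gives an equation $m=h+Km$ on the qualities sold, where $h$ is increasing. The Markov operator $K$ draws a value given the purchase and then draws a new purchase given that value. Logit choice makes both steps monotone, so the markup is increasing.

With two states, posterior-separable costs are affine in $F$, which is MRT's setting. With three states, posterior separability does not even bound the extent of overprovision.

**Theorem 4.** *For every $N\ge1$ there are a market with a three-point prior, and a cost $\mathbb E[H(\text{posterior})]$ with $H$ strictly convex and infinitely differentiable, with the following property. Every seller-optimal outcome sells, with positive probability, a quality $q$ such that $\kappa(q)>N\bar\theta q$.*

Here $H$ is a convex function of the posterior variance, and the range of values depends on $N$. The extravagant product keeps the buyer busy, which makes it more expensive for him to learn whether he should walk away.

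## 7. Concluding Remarks

**Scope of the characterization.** Corollary 1 is exact among smooth costs when backgrounds are allowed, and without backgrounds when the kernel $L$ is fixed. For a single cost with a varying kernel, we have a sufficient condition and a necessary condition, and they do not coincide.

**Other posterior-separable costs.** Theorems 3 and 4 settle mutual information and show that no result covers the whole class. We do not characterize the posterior-separable costs that yield downward distortion.

## A. Proofs Appendix

### A.1. Proof of Lemma 1

Since $C$ is convex, $F$ is optimal for the buyer if and only if it maximizes $\int(V_Q-c_F)\,dG$ over signals $G$.

We use the following duality theorem (Dworczak and Martini 2019; for general priors, Dizdar and Kováč 2020, and Dworczak and Kolotilin 2024). Let $\varphi$ be Lipschitz on $\Theta$. A signal $F$ maximizes $\int\varphi\,dG$ if and only if some convex Lipschitz $P\ge\varphi$ equals $\varphi$ on $\operatorname{supp}F$ and is affine on each interval of pooling types.

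Let $(A,F)$ be admissible, and let $Q=\min\{A_+,\bar q\}$. Then $A=Q$ in the interior of the convex hull of $\operatorname{supp}F$. To the left of the hull $A\le Q$, and to its right $A\ge Q$. So the antiderivative $U$ of $A$ that agrees with $V_Q$ on $\operatorname{supp}F$ lies above $V_Q$. Hence $P=U-c_F$ certifies that $(Q,F)$ is IC. Its profit is $\Pi(A,F)$.

Conversely, let $(Q,F)$ be IC, take $P$ from the theorem, and put $U=P+c_F$. Then $U\ge V_Q\ge0$, and $U=V_Q$ on $\operatorname{supp}F$. So $Q(\theta)$ is a subgradient of $U$ at each $\theta\in\operatorname{supp}F$. Extend these values to a selection $A$ of subgradients of $U$ on $\Theta$. The pair $(A,F)$ is admissible, and on $\operatorname{supp}F$ its rents are $U-\min U\le V_Q$. ∎

### A.2. Proof of Lemma 2

**Allocation perturbations.** Suppose the functions $\chi_\epsilon$ are uniformly bounded and converge pointwise to $\chi$, and that $(A+\epsilon\chi_\epsilon,F)$ is admissible for small $\epsilon>0$. Optimality and dominated convergence give
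$$\int\Big[w(\theta)\chi(\theta)-\int_z^\theta\chi\Big]F(d\theta)\le0. \tag{2}$$
For (b), take $\chi_\epsilon=\mathbf 1_{[t,\bar\theta]}$ and use $\max\{z,t\}\ge t$.

For (a), take $\chi_\epsilon=-\min\{1,(p-y_\epsilon)_+/\epsilon\}$. Here $y_\epsilon=y$ if $E=\{p>y\}$, and $y_\epsilon=y-\epsilon$ if $E=\{p\ge y\}$. Then $\chi_\epsilon\to-\mathbf 1_E$, and $p+\epsilon\chi_\epsilon$ is a nondecreasing function of $p$. So (a) follows from (2) once we check that quality stays nonnegative almost surely.

On $E$ this holds by hypothesis. If $\inf E>z$, pick $r\in(z,\inf E)$. For small $\epsilon$ we have $\chi_\epsilon=0$ up to $r$, while $A\ge A(r)>0$ beyond $r$. If $\inf E\le z$, then $F$ is carried by $E\cup\{z\}$, and $\chi_\epsilon(z)=0$ for small $\epsilon$ when $z\notin E$.

**Information perturbations.** Let $B$ be a level set of $p$. Let $\Delta$ be a signed measure carried by $B\cap\{A\ge0\}$ such that $F_\epsilon=F+\epsilon\Delta$ is a signal for small $\epsilon>0$. Put
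$$A_\epsilon(\theta)=A(\theta)+\int_z^\theta(g_{F_\epsilon}-g_F).$$
This leaves $p$ unchanged up to a constant. Since $j_\Delta$ vanishes outside the interior of $B$, $p$ is constant around every $F_\epsilon$-pooling type. Also, $A_\epsilon$ is negative below $z$, positive above $z$, and equal to $A$ at $z$. So $(A_\epsilon,F_\epsilon)$ is admissible provided it respects the cap.

Suppose it does. Let $\dot g$ be the derivative of $g_{F_\epsilon}$ at zero. By (1) and joint continuity, this derivative is uniform in $t$. The derivative of $\pi_{A_\epsilon}(\theta)$ is $\int_z^\theta(t-\kappa'(A(\theta)))\dot g(t)\,dt$. Fubini's theorem and the symmetry of $L$ now give
$$0\ge\frac{d}{d\epsilon}\Pi(A_\epsilon,F_\epsilon)\Big|_{\epsilon=0}
=\int\pi_A\,d\Delta+\int\Lambda\dot g
=\int\pi_A\,d\Delta+\int\Psi j_\Delta=\int\Phi\,d\Delta. \tag{3}$$
On $B\cap\{A\ge0\}$, the function $\Phi$ is continuously differentiable, with $\Phi'=wg+\rho'$.

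For (c), let $\nu_u$ and $\nu_v$ be $F|_B$ conditioned on the $r$-neighborhoods of $u$ and $v$. Let $\Delta$ be the change from shifting $\nu_u$ up by $\eta$ and $\nu_v$ down by $\eta$. For small $r$ and $\eta$ this is a mean-preserving contraction within $B$, so $F_\epsilon$ is a signal. A slack cap is respected for small $\epsilon$. If instead $L\ge0$, then $j_\Delta\le0$ gives $A_\epsilon\le A$ on $[z,\bar\theta]$, so the cap is again respected. Divide (3) by $\eta$, let $\eta\to0$, and then let $r\to0$. This gives $\Phi'(u)\le\Phi'(v)$, which is (c).

For (d), condition $F$ on the $r$-neighborhood of $v$. Let $\Delta$ be the change from adding to this distribution an independent mean-zero noise with values $-\eta$ and $v'-v$. For small $r$ and $\eta$, $\Delta$ is carried by a compact interval of pooling types on which $0<A<\bar q$. Hence (3) applies. Let $r\to0$, divide by $\eta$, and let $\eta\to0$. This gives $\Phi(v')\le\Phi(v)+\Phi'(v)(v'-v)$, which is (d). ∎

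### A.3. Proof of Theorem 1

By Lemma 1, it suffices to consider an optimal admissible pair with $A=Q$ on $\operatorname{supp}F$. Let $\theta^*\in\operatorname{supp}F$ satisfy $w(\theta^*)\le0$. Since $\kappa'(0)<\underline\theta$, we have $A(\theta^*)>0$. We rule out two cases.

**Case 1: $\theta^*<\bar\theta$, and either $\theta^*=\underline\theta$ or $p$ is not constant around $\theta^*$.** Then $\theta^*$ is separating, so $F$ has mass above it by (S1). One of $[\theta^*,\bar\theta]$ and $(\theta^*,\bar\theta]$ is a set $E$ as in Lemma 2(a), with $e=\theta^*$. But $\kappa'(A)\ge\theta^*$ on $E$, with strict inequality above $\theta^*$. This contradicts that lemma.

**Case 2: $\theta^*>\underline\theta$, and $p$ is constant around $\theta^*$ relative to $\Theta$.** Let $E=\{p\ge p(\theta^*)\}$ and $e=\max\{z,\inf E\}$. Since $A$ is continuous and positive at $\theta^*$, we have $e<\theta^*$. Lemma 2(c) gives
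$$w(\theta)g(\theta)\le\int_\theta^{\theta^*}\Psi\qquad\text{for $F$-almost every }\theta\in E\cap[e,\theta^*). \tag{4}$$
Write $S(t)=F((t,\bar\theta])$. Since $\kappa'(A)\ge\theta^*$ on $[\theta^*,\bar\theta]$, every $t\in[e,\theta^*]$ satisfies
$$\int_{E\cap[t,\bar\theta]}(t-\kappa'(A))\,dF\le\int_{E\cap[t,\theta^*)}w\,dF-\int_t^{\theta^*}S. \tag{5}$$
For $t>e$, the left side is $\Lambda(t)$.

Locality means that $\Psi=a\Lambda$. So (4) and (5) imply
$$\Lambda_+(t)\le\frac{\max a}{\min g}\int_t^{\theta^*}\Lambda_+\qquad\text{for }t\in(e,\theta^*].$$
By Gronwall's inequality, $\Lambda\le0$ on this interval. Then (4) gives $w\le0$ almost surely on $E\cap[e,\theta^*)$.

It follows that $\kappa'(A)\ge\underline\theta>\kappa'(0)$ almost surely on $E$, so Lemma 2(a) applies. But (5) at $t=e$ gives
$$\int_E(e-\kappa'(A))\,dF\le-\int_e^{\theta^*}S<0,$$
which is a contradiction.

Thus $w>0$ on $\operatorname{supp}F\setminus\{\bar\theta\}$. Now suppose $\bar\theta$ is an atom. If $w(\bar\theta)>0$, then $A(\bar\theta)<\bar q$, and raising $A(\bar\theta)$ alone is admissible and profitable. So $w(\bar\theta)\le0$. Since Case 2 is impossible, $\{p\ge p(\bar\theta)\}=\{\bar\theta\}$. Lemma 2(a) then gives $w(\bar\theta)\ge0$. ∎

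### A.4. Proof of Theorem 2

**The markets.** By continuity we may assume $t<\bar\omega$. Let $\underline g$ and $\bar g$ be the minimum and maximum of $g$ over all its arguments, and let $\bar\Psi=\bar\omega(\max a+\bar\omega\max|L|)$. Choose $\ell>0$ with
$$\ell<s/10,\qquad s+\ell<t,\qquad t+\ell\le\bar\omega,\qquad \ell(2\bar g+\bar\Psi)<s\underline g/2. \tag{6}$$
Shrinking $\ell$, we may assume that $L_G$ has one sign and satisfies $|L_G|\ge L_0>0$ on $[t,t+\ell]\times[s,s+\ell]$, for all $G$ carried by $[s,s+\ell]$.

Put $\theta_1=s$, $\theta_2=s+\ell$, $\theta_3=t$, $x=s+\ell/2$ and $k_2=(\theta_2+\theta_3)/2$. There are two cases.

- **Case P** (the sign is positive). Put $k_1=0$, $\hat\theta=\theta_1$ and $F_\infty=\delta_x$.
- **Case N** (the sign is negative). Put $k_1=x$, $\hat\theta=\theta_2$ and $F_\infty=\frac12(\delta_{\theta_1}+\delta_{\theta_2})$.

Choose $\eta\in(0,1/2)$ with $2\eta\bar g<L_0\ell^2/8$, and let $\beta=(1+\eta)/g_{F_\infty}(\theta_3)$. Choose $\theta_4\in(t,t+\ell]$ so that
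$$1+\eta/2<\beta g_{F_\infty}<1+2\eta\quad\text{on }[\theta_3,\theta_4]. \tag{7}$$

In market $n$, the prior puts mass $n^{-2}$ on $\theta_4$ and $n^{-1}-n^{-2}$ on $\theta_3$. It divides the rest equally between $\theta_1$ and $\theta_2$. Marginal cost $\kappa'$ has a positive continuous derivative and satisfies $\kappa'(0)=0$ and
$$\begin{aligned}
|\kappa'(q)-k_1|&\le 1/n &&\text{on }[1,n^2],\\
|\kappa'(q)-k_2|&\le 1/n &&\text{on }[n^2+1/n,\,2n^2],\\
\kappa'(q)&=k_2+\beta(q-2n^2) &&\text{for }q\ge2n^2 .
\end{aligned}$$
Let $\bar q=2n^2+\bar g\bar\omega+3\bar\omega/\beta$, so that $\kappa'(\bar q)>3\bar\omega$.

Suppose that for infinitely many $n$ some seller-optimal outcome does not overprovide. Let $(A,F)$ be the corresponding admissible pair. Limits below are taken along these $n$, and constants do not depend on $n$. Since $0\le\kappa'(A)\le\theta$ almost surely, the cap is slack, $|\Lambda|\le\bar\omega$, and $|\Psi|\le\bar\Psi$.

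**Step 1.** *For large $n$, $\theta_3$ is separating and $F([\theta_3,\theta_4])\ge1/(2n)$. In Case N, $\theta_2$ is also separating, and $F([\theta_2,\theta_4])\to1/2$.*

Let $D(q)=F(\{A\ge q\})$ and $\tau(q)=\inf\{\theta:A(\theta)\ge q\}$, with $\inf\emptyset=\theta_4$. Type $\theta$ pays $\int_0^{A(\theta)}\tau$, so
$$\Pi(A,F)=\int_0^{\bar q}(\tau(q)-\kappa'(q))D(q)\,dq .$$
Call $q$ *regular* if $\tau(q)$ is separating. Any other $q$ is the image under $A$ of a pooling type, so these have measure at most $\bar g\bar\omega$. For regular $q$, (S1) bounds the integrand by
$$R(q)=\max_{\theta\in\Theta}\ (\theta-\kappa'(q))_+F_0([\theta,\theta_4]).$$
For large $n$, the maximum is attained at $\hat\theta$ when $q\in[1,n^2]$, and at $\theta_3$ when $q\in[n^2+1/n,2n^2]$.

The signal $F_0$ has no pooling types, so it is admissible with the allocation
$$\int_{\theta_1}^\theta g_{F_0}+n^2\,\mathbf 1\{\theta\ge\hat\theta\}+n^2\,\mathbf 1\{\theta\ge\theta_3\}.$$
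For this pair, the integrand equals $R(q)$ outside a set of bounded measure. All integrands are uniformly bounded. So optimality gives $\Pi(A,F)\ge\int_0^{\bar q}R-O(1)$. Each of the two long intervals therefore contains a regular $q$ with
$$(\tau(q)-\kappa'(q))D(q)\ge R(q)-O(n^{-2}).$$

In the second interval, $R(q)=(\theta_3-\kappa'(q))/n$. By (S1), this forces $\tau(q)\in(\theta_2,\theta_3]$ and $D(q)\ge(1-o(1))/n$. Using (S2) if $\tau(q)<\theta_3$, we see that $\theta_3$ is separating and $F([\theta_3,\theta_4])\ge D(q)$.

In Case N, $R(q)\to\ell/4$ in the first interval. This forces $\tau(q)\in(\theta_1,\theta_2]$ and $D(q)\ge1/2-o(1)$. The remaining claims follow from (S2) and (S1).

**Step 2.** *$F\to F_\infty$, and $\liminf\Psi(r)\ge L_0\ell^2/8$ for every $r\in[\theta_3,\theta_4]$.*

We have $j_F(\theta_2)\le j_{F_0}(\theta_2)\to0$. So for every $r>\theta_2$, the mass from $r$ upward vanishes and $\Lambda(r)\to0$. Also, $\Lambda=0$ up to $\theta_1$, and $\theta_0\to x$.

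*Case N.* By Step 1 and the mean constraint, the mass below $\theta_2$ concentrates at $\theta_1$. So $F\to F_\infty$. For $r\in(\theta_1,\theta_2)$, we eventually have $z<r$, and Lemma 2(b) at $\theta_2$ gives
$$\limsup\Lambda(r)\le-(\theta_2-r)/2 .$$
Since $L_{F_\infty}\le-L_0$ on the relevant rectangle, Fatou's lemma proves the claim.

*Case P.* Lemma 2(b) at $\theta_1$ gives $\int w\,dF\le\theta_0-\theta_1\le\ell$ for large $n$. Let $W=\{n^2\le A\le n^2+1/n\}$. This is an interval of length at most $1/(n\underline g)$.

Types with $A>n^2+1/n$ almost surely satisfy $\theta\ge k_2-1/n$, so their mass vanishes. Types with $A<n^2$ have $w\ge s-1/n$, so their mass is eventually below $1/9$. Thus $F(W)>4/5$. The mean constraint then places $W$ within $\ell/8+o(1)$ of $x$, and hence inside $(\theta_1,\theta_2)$. By (S2), this open interval is pooling, so it lies in a level set $B$ of $p$. Choose $v\in W\cap\operatorname{supp}F$ with $w(v)\le2\ell$.

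Suppose $\{A<n^2\}$ has positive mass. It cannot contain an atom at $\theta_1$ with $\theta_1\notin B$, because raising $A(\theta_1)$ alone would then be admissible and profitable. So it contains a point $u<v$ of $B$ in the support of $F|_B$. Lemma 2(c) gives
$$(s-1/n)\underline g\le2\ell\bar g+\ell\bar\Psi,$$
contradicting (6) for large $n$.

Hence $A\ge n^2$ almost surely, $F(W)\to1$, and $F\to\delta_x$. Moreover, $A\ge n^2-\bar g\ell>0$ on $(\theta_1,\theta_2)$, so $z=\theta_1$. Lemma 2(a) with $E=\Theta$ and Lemma 2(b) at $\theta_1$ give $\int\kappa'(A)\,dF=\theta_1$. Therefore $\Lambda(r)\to r-\theta_1$ on $(\theta_1,x)$, and $\Lambda(r)\to0$ for $r>x$. Since $L_{F_\infty}\ge L_0$ on the relevant rectangle, the claim follows.

**Step 3.** *The highest realized type $v=\max\operatorname{supp}F$ satisfies $v\to\theta_3$ and $0\le w(v)\to0$.*

Since $\theta_3$ is separating, $j_F(\theta_3)=(\theta_4-\theta_3)/n^2$. Lemma 2(b) at $\theta_3$ gives
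$$\int_{[\theta_3,\theta_4]}\big[(\theta-\theta_3)+w(\theta)\big]dF\le2j_F(\theta_3).$$
Both terms of the integrand are almost surely nonnegative. By Step 1, some $u\in[\theta_3,v]$ therefore has $u-\theta_3=O(1/n)$ and $0\le w(u)=O(1/n)$. In particular, $\kappa'(A(u))>k_2$, so $\kappa''=\beta$ from $A(u)$ upward.

By Step 2, (7) holds for $g_F$ when $n$ is large. Since $p$ is nondecreasing,
$$w(\theta)\le w(u)-\tfrac\eta2(\theta-u)\qquad\text{for }\theta\ge u .$$
As $w\ge0$ almost surely, $v\to\theta_3$. Also $v>\theta_3$, because $j_F(\theta_3)>0$. By (S2), the interval $(\theta_3,\theta_4)$ is pooling. So $w$ is continuous at $v$, and $0\le w(v)\le w(u)\to0$.

**Step 4: a contradiction.** Let $v'=(\theta_3+\theta_4)/2$. On $[v,v']$ we have $w'=1-\beta g\ge-2\eta$, so $w(r)\ge-2\eta(r-v)$. This gives $\kappa'(A(v'))\le2\bar\omega$, and hence $A(v')<\bar q$. Apply Lemma 2(d) and pass to the limit, using Steps 2 and 3 and Fatou's lemma. We obtain
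$$0\ge\frac{(v'-\theta_3)^2}{2}\Big(\frac{L_0\ell^2}{8}-2\eta\bar g\Big)>0 .$$
So for all large $n$, every seller-optimal outcome overprovides. ∎

### A.5. Proof of Proposition 1

Let $J_F(t)=\int(t-\theta)_+\,dF$ and $Y(F)=\int_\Omega j_F^2J_F^2$. Consider
$$C(F)=\int_\Omega\big(j_F+\tfrac12j_F^2\big)+\epsilon\,Y(F)^2 .$$
The difference $J_F-j_F$ depends on $F$ only through its mean. It follows that $C$ is smooth, with $g\ge1$ and $a\ge1$. Its kernel is
$$L_F(t,s)=2\epsilon k_F(t)k_F(s)\ge0,\qquad\text{where }k_F=2j_FJ_F(j_F+J_F).$$
So $C$ is not local.

We have $\Lambda\le\bar\omega$ and $j_F\le\bar\omega S$. Also, $J_F(t)\le t-z$ for $t\ge z$. Hence there is an $\epsilon>0$, depending only on $\Omega$, such that every admissible pair satisfies
$$\Psi(t)\le a(t)\Lambda(t)+\tfrac12\min\{1,t-z\}S(t)\qquad\text{for }t>z .$$

Only Case 2 of the proof of Theorem 1 used locality. Inequalities (4) and (5) still hold, since $L\ge0$. They now bound the left side of (5) by
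$$(\max a)\int_t^{\theta^*}\Lambda_+-\tfrac12\int_t^{\theta^*}S .$$
Gronwall's inequality again gives $\Lambda_+=0$ on $(e,\theta^*]$. So the left side of (5) is at most $-\frac12\int_t^{\theta^*}S$.

Taking $t=e$, Lemma 2(a) shows that $A$ is not almost surely bounded away from zero on $E$. Thus $e=z$, and (4) holds along a sequence $\theta_i\to z$ with $A(\theta_i)\to0$. In the limit,
$$0<(z-\kappa'(0))g(z)\le\int_z^{\theta^*}\Big[-\tfrac12\int_t^{\theta^*}S+\tfrac12(t-z)S(t)\Big]dt=0 .$$
This contradiction rules out Case 2. ∎

### A.6. Proof of Theorem 3

Measure quality and money in units of $\lambda$. This preserves marginal production costs and lets us take $\lambda=1$.

An optimal experiment contains no information about the value beyond the item chosen, since discarding such information would save costs. So the buyer chooses a joint law of value and item, and his type is the mean value given the item.

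We use the standard characterization of his choice (Matějka and McKay 2015; Caplin, Dean and Leahy 2019; for general spaces, Denti, Marinacci and Montrucchio 2020). Given a compact menu and a distribution $\mu$ over items, let $Z(\theta)=\int e^{\theta q-T}d\mu$. A joint law with item marginal $\mu$ is optimal if and only if it has density $e^{\theta q-T}/Z(\theta)$ with respect to $F_0\otimes\mu$, and
$$\int \frac{e^{\theta q-T}}{Z(\theta)}\,F_0(d\theta)\le1\quad\text{for every item }(q,T).$$
Equality then holds $\mu$-almost surely.

**Step 1: reducing the seller's problem.** For a nonzero finite measure $\nu$ on $[0,\bar q]$, define
$$Z_\nu(\theta)=\int e^{\theta q}\nu(dq),\qquad T_\nu(q)=\log\int\frac{e^{\theta q}}{Z_\nu(\theta)}F_0(d\theta),\qquad \mu_\nu=e^{T_\nu}\nu .$$
Then $\mu_\nu$ is a probability measure. The quantity
$$\Gamma(\nu)=\int\big(T_\nu(q)-T_\nu(0)-\kappa(q)\big)\mu_\nu(dq)$$
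does not change when $\nu$ is rescaled. If we rescale so that $T_\nu(0)=0$, the menu $\{(q,T_\nu(q)):q\in[0,\bar q]\}$ implements $\mu_\nu$ and earns $\Gamma(\nu)$.

Conversely, take any menu and optimal response, and let $\nu$ be the quality marginal of $e^{-T}\mu$. Every item has $T\ge T_\nu(q)$, with equality almost surely. The outside option gives $T_\nu(0)\le0$, so profit is $\Gamma(\nu)+T_\nu(0)\le\Gamma(\nu)$.

A seller-optimal outcome therefore corresponds to a maximizer $\nu$ of $\Gamma$ with $T_\nu(0)=0$. Fix one, drop the subscripts, and let $m=T-\kappa$. Selling a small quality $q$ at price $\underline\theta q$ is profitable. So $\nu$ is not concentrated at zero, and $Z$ is strictly increasing.

**Step 2: the first-order condition.** Let $k(\theta,q)=e^{\theta q-T(q)}/Z(\theta)$. For every $q\in[0,\bar q]$, write $\mathbb E_q$ for expectation under the probability measure $k(\cdot,q)F_0$. Then $T'(q)=\mathbb E_q[\theta]$. Define
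$$\bar m(\theta)=\int m(q)k(\theta,q)\,\mu(dq),\qquad \psi=1-\frac1Z+\bar m .$$

Perturb $\nu$ in the direction $e^{-T(q)}\delta_q$. The derivatives of $T$ and $\mu$ are
$$\dot T(q')=-\mathbb E_q[k(\theta,q')],\qquad \dot\mu=\delta_q+\dot T\mu .$$
Hence
$$0\ge\dot\Gamma=m(q)+\int(m+1)\dot T\,d\mu-\dot T(0)=m(q)-\mathbb E_q[\psi]. \tag{8}$$
Since $\int Z^{-1}dF_0=e^{T(0)}=1$, the right side integrates to zero against $\mu$. By continuity, (8) holds with equality on $X=\operatorname{supp}\mu$.

**Step 3: the markup is nondecreasing on $X$.** On $X$ we have $m=h+Km$, where
$$h(q)=\mathbb E_q[1-1/Z],\qquad Kf(q)=\mathbb E_q\Big[\int f(q')k(\theta,q')\,\mu(dq')\Big].$$
The kernel $k$ has monotone likelihood ratios in both arguments. So $h$ is nondecreasing, and $K$ maps nondecreasing functions to nondecreasing functions.

Also, $k\ge k_0$ for some $k_0>0$. So the Markov operator $K$ multiplies the oscillation of a function by at most $1-k_0$. In the identity
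$$m=\sum_{i<n}K^ih+K^nm,$$
the sum is nondecreasing, and the oscillation of the last term tends to zero. Thus $m$ is nondecreasing on $X$.

**Step 4: the wedge.** By Step 3, $\bar m$ is nondecreasing, so $\psi$ is strictly increasing. Each $q\in X$ maximizes $m(q)-\mathbb E_q[\psi]$ over $[0,\bar q]$. If $q>0$, the left derivative is therefore nonnegative, and so
$$\mathbb E_q[\theta]-\kappa'(q)=m'(q)\ge\operatorname{Cov}_q(\theta,\psi)>0 .$$
If $q=0$, then $\mathbb E_0[\theta]\ge\underline\theta>\kappa'(0)$.

The support of $F$ is $T'(X)$. The function $T$ is strictly convex, and all items lie on or above its graph. So $Q(T'(q))=q$ for every $q\in X$. This proves the first claim.

If $\kappa$ is analytic, so is $q\mapsto m(q)-\mathbb E_q[\psi]$. This function vanishes on $X$. Its derivative at $\bar q$ is negative, because $\kappa'(\bar q)\ge\bar\theta$. So it has finitely many zeros. ∎

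### A.7. Proof of Theorem 4

**The market.** For large $n$, let the prior put probabilities $(\frac14,\frac12,\frac14)$ on $(n,2n,3n)$. Its mean is $\theta_0=2n$ and its variance is $n^2/2$. Let $b=48N$, $\kappa'(0)=0$ and $\kappa''(q)=b(1+e^{-q})$. Take any $\bar q\ge n/4$. Define
$$\phi(y)=y/2+e^y-1,\qquad H(\xi)=\phi\big(n^2/2-\operatorname{Var}(\xi)\big).$$

Along a segment of beliefs, the variance is strictly concave if the mean varies. Otherwise it is affine and nonconstant, because two moments determine a belief on three points. Since $\phi$ is strictly increasing and strictly convex, $H$ is strictly convex.

**Step 1: an equivalent cost.** Jensen's inequality and the law of total variance give
$$C(F)\ge\hat C(F):=\phi(\operatorname{Var}F).$$
Suppose $F$ has mean $\theta_0$ and is supported within $n/2$ of $\theta_0$. Put $v=n^2/2-\operatorname{Var}F\in[n^2/4,n^2/2]$. For $|y|\le n/2$ we have $n|y|\le v+y^2\le n^2$, so there is a belief with mean $\theta_0+y$ and variance $v$. Averaged under $F$, these beliefs have the prior's first two moments, so they average to the prior. Thus $F$ is a signal and $C(F)=\hat C(F)$.

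Now consider the relaxed buyer's problem with cost $\hat C$ and the uniform prior on $\{n,3n\}$. The cost $\hat C$ is smooth, with $g_F$ equal to the constant $\gamma=2\phi'(\operatorname{Var}F)\ge1$. By Lemma 1, if $Q\le n/4$, every solution is supported within $n/4$ of $\theta_0$. For such $Q$, the relaxed and original problems therefore have the same solutions.

Let $F$ have mean $\theta_0$, and suppose $A(\theta)=q_0+\gamma(\theta-\theta_0)$ lies in $[0,n/4]$ on $\operatorname{supp}F$. Applying Lemma 1 with cap $n/4$ shows that the seller can implement $(A,F)$. With $z=\theta_0-q_0/\gamma$, we have
$$\pi_A(\theta)=\tfrac\gamma2(\theta^2-z^2)-\kappa(A(\theta)),\qquad
\Pi=\theta_0q_0-\frac{q_0^2}{2\gamma}+\frac\gamma2\operatorname{Var}F-\int\kappa(A)\,dF. \tag{9}$$

**Step 2: some quality above $n/8$ is sold.** Suppose a seller-optimal outcome has $Q\le n/8$ almost surely. Truncating $Q$ at $n/8$ preserves IC and profit. In the relaxed problem, all interior types are pooling by (S2). So Lemma 1 gives an optimal pair of the form above, with $A\le n/8$ on $\operatorname{supp}F$.

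First suppose $F=\delta_{\theta_0}$. Raising $q_0$ is feasible, so (9) implies $q_0\ge2n/(1+2b)$. Keep $q_0$ and replace $F$ by equal masses at $\theta_0\pm1$. For large $n$, qualities stay in $[0,n/4]$. Writing $\gamma_i=2\phi'(i)$, profit rises by at least
$$\frac{q_0^2}{2}\Big(\frac1{\gamma_0}-\frac1{\gamma_1}\Big)-b\gamma_1^2 .$$
This is positive for large $n$, a contradiction.

Next suppose $\sigma^2=\operatorname{Var}F>0$. We use a classical moment argument (Karlin and Studden 1966). Let $[l_F,h_F]$ be the convex hull of the support. Choose $h$ slightly above $h_F$, and put $l=\theta_0-\sigma^2/(h-\theta_0)$. Since $\sigma^2\le(h_F-\theta_0)(\theta_0-l_F)$, we have $l>l_F$. The distribution $G$ on $\{l,h\}$ with mean $\theta_0$ has variance $\sigma^2$. So it is implementable with the same $A$.

Let $f$ be the quadratic that is tangent to $\pi_A$ at $l$ and equals it at $h$. Since $\pi_A'''=-\gamma^3\kappa'''(A)>0$, the difference $\pi_A-f$ has the sign of $(\theta-l)^2(\theta-h)$ on $[l_F,h]$. Therefore
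$$\int\pi_A\,dF<\int f\,dF=\int f\,dG=\int\pi_A\,dG,$$
again a contradiction.

So every seller-optimal outcome sells qualities $q>n/8$ with positive probability. For these qualities, $\kappa(q)\ge bq^2/2>3Nnq=N\bar\theta q$. ∎
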